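# Extra Dimensions and the Muonium Hyperfine Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract** Large Extra Dimensions (LEDs) strengthen gravity at subatomic distances. Spectroscopic limits on their size usually rest on the static potential. Its effect is suppressed by the constituent masses and can be cancelled by the unknown region inside the cut-off distance $r_c$. In this paper we use instead the spin-spin interaction produced by two-graviton exchange. We show that its leading contribution to the muonium hyperfine frequency has a lower bound that depends only on the graviton propagator outside $r_c$. For three to six LEDs and $r_c=10^{-17}$ m, existing data give $R_3<2.6$ μm, $R_4<3.5$ nm, $R_5<67$ pm and $R_6<4.8$ pm. These constrain the higher-dimensional Newton constant $5\times10^3$ to $3\times10^4$ times more tightly than the muonic hydrogen Lamb shift does at the same cut-off. For $r_c=3\times10^{-18}$ m, the limits on five and six LEDs pass those from the cooling of SN1987A. They remain much weaker than collider limits.

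**PACC numbers:** 0450, 3610

## 1. Introduction

In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) [1], matter is confined to a brane and gravity propagates in $n$ compact extra dimensions. Atoms probe the short distances at which gravity is then enhanced, and they have been used to look for LEDs for twenty years [2–7].

Li, Ni and Pulido Patón [3] inserted the ADD potential into Bethe's Lamb shift formula. They reported $R_3<10$ μm and $R_4<8.2$ nm from muonium, and noted that a relativistic treatment was needed. Later authors used the potential directly. Wang and Ni [4], and recently Huang and Wang [5], considered muonic atoms. Dahia and Lemos [6] replaced the cut-off by a brane thickness. Dzuba, Flambaum and Munro-Laylim [7] solved the Dirac equation with a cut-off fixed by the absence of collapsed states. Molecular spectroscopy needs no cut-off but is much less sensitive [8].

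In collider physics, Giudice and Strumia [9] found that graviton loops generate a product of two axial currents with no mass suppression. They obtained its coefficient as a divergent integral and estimated it with several regulators. Separately, the muonium hyperfine interval is a known probe of axial interactions, including $Z$ exchange [10] and other spin-dependent forces [11, 12].

In the present paper we combine these two ideas. The operator and its loop integral are due to Ref. [9]. What we add is a lower bound on the coefficient, valid for every short-distance modification of the graviton propagator, and the atomic limits that follow. They are shown in Table 1. To our knowledge they are the strongest spectroscopic limits on LEDs at any given cut-off below $10^{-16}$ m.

Section 2 states the model and our assumptions, and section 3 recalls the non-atomic constraints. In section 4 we derive the frequency shift, obtain the limits and compare them with earlier ones. Section 5 is a summary.

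**Table 1.** Upper limits on $R_n$, defined by Eq. (1). The last two rows are converted using Eq. (3). The limits of Ref. [3] arise from a surface term, as explained in section 4.4.

| | $r_c$ (m) | $R_3$ | $R_4$ | $R_5$ | $R_6$ |
|---|---|---|---|---|---|
| **Muonium hyperfine, this work** | $10^{-17}$ | **2.6 μm** | **3.5 nm** | **67 pm** | **4.8 pm** |
| **Muonium hyperfine, this work** | $3\times10^{-18}$ | **0.52 μm** | **0.78 nm** | **16 pm** | **1.2 pm** |
| Muonium 1s-2s [3] | $10^{-17}$ | 10 μm | 8.2 nm | 100 pm | 6.7 pm |
| Muonic hydrogen 2s-2p, Eq. (20) | $10^{-17}$ | 45 μm | 37 nm | 490 pm | 27 pm |
| Hydrogen 1s-2s [7] | $(2.6\text{–}5.1)\times10^{-19}$ | 24 μm | 11 nm | 107 pm | 5.0 pm |
| Deuteron binding [7] | $(1.0\text{–}1.3)\times10^{-18}$ | 4.8 μm | 3.8 nm | 52 pm | 3.0 pm |
| SN1987A cooling [13] | | 3.9 nm | 0.14 nm | 19 pm | 5.2 pm |
| LHC graviton emission [14] | | 0.35 nm | 1.9 pm | 0.085 pm | 0.011 pm |

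## 2. The ADD model

We set $\hbar=c=1$ and use the signature $(+,-,-,-)$. As in Refs. [3, 7], the size $R_n$ is defined by the static potential at short distance,

$$V(r)=-\frac{G m_1m_2R_n^n}{r^{n+1}},\tag{1}$$

so that $GR_n^n$ is the higher-dimensional Newton constant.

Write the vierbein of the induced metric on the brane as $\delta^a_\mu+\varphi^a{}_\mu$, with $\varphi$ symmetric. The spin-2 part of the propagator of $\varphi$ is $-i\Delta P$. Here $P$ projects on transverse traceless tensors, and at Euclidean momentum $k_E$

$$\Delta=8\pi G\sum_j\frac{1}{k_E^2+m_j^2},$$

where the sum runs over the Kaluza-Klein (KK) gravitons [15].

Let $D(x)$ be the Fourier transform of $\Delta$, with $x$ the Euclidean four-distance. For a flat torus of volume $V_n=(2\pi b_n)^n$ and any shape, $D$ is $8\pi GV_n$ times the Green function of the Laplacian on $\mathbb R^4\times T^n$. The method of images gives

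$$D(x)=\sum_{\mathbf y}\frac{\kappa_nGR_n^n}{(x^2+\mathbf y^2)^{1+n/2}},\qquad \kappa_n=\frac{\Gamma(2+n/2)}{\sqrt\pi\,\Gamma\big((n+3)/2\big)},\tag{2}$$

where $\mathbf y$ runs over the lattice of the torus and

$$R_n^n=\frac{2(n+1)}{n+2}\,\frac{\Gamma\big((n+1)/2\big)}{\pi^{(n+1)/2}}\,V_n .\tag{3}$$

To check the normalization, integrate the $\mathbf y=0$ term over Euclidean time and multiply by $-m_1m_2(n+1)/(n+2)$, which includes the tensor factor of the bulk graviton. This returns Eq. (1). The distance $r_c$ below which Eq. (2) fails is not known.

We make three assumptions.

1. The leptons live on a rigid flat brane and couple minimally to the induced metric.
2. Equation (2) holds for $x\ge r_c$. For $x<r_c$, $D(x)$ may be any real function, of either sign.
3. The two-graviton term computed below is not cancelled by higher orders of gravity or by an independent axial interaction, such as torsion [16].

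Any limit from virtual effects needs an assumption like the third. Earlier cut-off limits must also prescribe the potential inside $r_c$, which we do not.

## 3. Empirical constraints on LEDs

**Inverse square law** Torsion balances limit the radius of the largest extra dimension to about 30 μm [17]. Ref. [18] is a recent review.

**High energy colliders** Graviton emission at the LHC requires the Planck scale of Ref. [15] to exceed 8.5, 7.1, 6.4 and 5.9 TeV for $n=3,4,5,6$ [14]. LEP data limit the axial coefficient $C$ of section 4 to about $5\times10^{-8}$ GeV$^{-2}$, provided the interaction is still pointlike at 200 GeV [9]. The muon anomaly is also sensitive to KK gravitons [19], although that correction vanishes with some regulators [9, 20].

**Astrophysics** Emission of KK gravitons would have shortened the neutrino signal of SN1987A. Their later decay would heat old neutron stars, which gives still stronger limits if the gravitons are long-lived [13].

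## 4. Modification to the hyperfine frequency of muonium due to LEDs

In this section we derive the contact interaction and bound it from below. We then compare it with the data and with the spin-independent transitions.

### 4.1 Two-graviton exchange

We rederive the coefficient of Ref. [9] in a form which shows that only $\Delta$ enters, whatever the gauge and the gravitational action. The loop momenta are of order $1/r_c$ or higher, so we set the lepton masses and external momenta to zero.

After the determinant of the vierbein is absorbed into $\psi$, the Dirac Lagrangian is

$$\mathcal L=\frac i2\,e_a{}^\mu\,\bar\psi\gamma^a\overleftrightarrow{\partial_\mu}\psi+\frac i4\,\omega_{abc}\,\bar\psi\gamma^{abc}\psi ,$$

where $\gamma^{abc}$ is the antisymmetrized product. Without torsion, $\omega_{abc}\,e^a\wedge e^b\wedge e^c=e_a\wedge de^a$. The right side has no term linear in the symmetric field $\varphi$. The interaction is therefore

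$$\mathcal L_{\rm int}=-\frac i2\,\varphi^{\mu\nu}\bar\psi\gamma_\mu\overleftrightarrow{\partial_\nu}\psi+\frac i4\,\varphi_{a\lambda}\partial_\mu\varphi^a{}_\nu\,\bar\psi\gamma^{\lambda\mu\nu}\psi+\cdots .\tag{4}$$

The omitted quadratic term is proportional to the external lepton momenta.

If a lepton line is joined to the rest of a diagram by a single graviton, it enters through its energy-momentum tensor, which vanishes in this limit. This removes the one-graviton diagram and all one-loop diagrams with a cubic graviton vertex. We need only the amplitude for each lepton to absorb a graviton $\varphi$ of momentum $k$ and emit a graviton $\varphi'$ of the same momentum.

The second term of Eq. (4) contributes

$$T_{\rm c}=-\tfrac12\,k_\mu\,\varphi_{a\lambda}\varphi'^a{}_\nu\,\gamma^{\lambda\mu\nu}.\tag{5}$$

Put $u_\mu=\varphi_{\mu\nu}k^\nu$ and $u'_\mu=\varphi'_{\mu\nu}k^\nu$. The direct and crossed diagrams built from the first term contribute

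$$T_{\rm p}=\frac{u_\lambda k_\mu u'_\nu}{4k^2}\left(\gamma^\lambda\gamma^\mu\gamma^\nu-\gamma^\nu\gamma^\mu\gamma^\lambda\right)=\frac{u_\lambda k_\mu u'_\nu}{2k^2}\,\gamma^{\lambda\mu\nu}.\tag{6}$$

The sum is

$$T=-\tfrac12\,k_\mu\gamma^{\lambda\mu\nu}\,\varphi_{a\lambda}\left(\eta^{ab}-\frac{k^ak^b}{k^2}\right)\varphi'_{b\nu}.\tag{7}$$

The indices $a$ and $b$ are explicitly transverse, and $\lambda$ and $\nu$ are transverse by antisymmetry with $k_\mu$. The trace part of either graviton gives a tensor symmetric in $\lambda,\nu$, which drops out. Thus only transverse traceless fields appear in Eq. (7). Gauge modes, the radion and the KK scalars do not contribute.

Let $A_1^\sigma$ and $A_2^\sigma$ be the axial currents $\bar\psi\gamma^\sigma\gamma_5\psi$ of the electron and muon, and define $\Omega_i^{\lambda\nu}=\epsilon^{\lambda\mu\nu\sigma}k_\mu A_{i\sigma}$. Up to a common sign, the two amplitudes are

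$$T_1=\tfrac i2\,{\rm tr}(\varphi\,\Omega_1\varphi'),\qquad T_2=\tfrac i2\,{\rm tr}(\varphi'\Omega_2\varphi).$$

They are joined by two propagators with a symmetry factor $1/2$:

$$i\mathcal M=\frac12\int\!\frac{d^4k}{(2\pi)^4}\,(-i\Delta)^2\sum_{\varphi,\varphi'}(iT_1)(iT_2).\tag{8}$$

The sums run over an orthonormal basis of symmetric traceless matrices in the three-space transverse to $k$. There

$$\sum_\varphi\varphi_{ij}\varphi_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.$$

It follows that $\sum\varphi\varphi=\frac53$, and $\sum\varphi\,\Omega\,\varphi=-\frac56\Omega$ for antisymmetric $\Omega$. The symmetric traceless part of $\Omega_2\varphi$ is $\frac12[\Omega_2,\varphi]$. Hence

$$\sum_{\varphi,\varphi'}{\rm tr}(\varphi\,\Omega_1\varphi')\,{\rm tr}(\varphi'\Omega_2\varphi)=\tfrac12\left(\tfrac53+\tfrac56\right){\rm tr}(\Omega_1\Omega_2)=\tfrac54\,{\rm tr}(\Omega_1\Omega_2).\tag{9}$$

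Finally, ${\rm tr}(\Omega_1\Omega_2)=2(k^2A_1\!\cdot\!A_2-k\!\cdot\!A_1\,k\!\cdot\!A_2)$, whose angular average is $\frac32k^2A_1\!\cdot\!A_2$. Setting $d^4k=i\,d^4k_E$ and $k^2=-k_E^2$, we obtain

$$\mathcal L_{\rm eff}=C\,A_1\!\cdot\!A_2,\qquad C=\frac{15}{64}\int\!\frac{d^4k_E}{(2\pi)^4}\,k_E^2\,\Delta^2 .\tag{10}$$

This agrees in sign and magnitude with Eqs. (17) and (19) of Ref. [9].

### 4.2 Lower bound on the frequency shift

The integral in Eq. (10) diverges unless the propagator is modified, and its value depends on the modification. A lower bound does not. By Parseval's theorem,

$$C=\frac{15}{64}\int d^4x\,(\partial D)^2=\frac{15\pi^2}{32}\int_0^\infty dx\,x^3\,D'(x)^2 .\tag{11}$$

The integrand is a square, so the region $x<r_c$ can only increase $C$. Outside $r_c$, every term of Eq. (2) decreases with $x$. Keeping only $\mathbf y=0$ therefore gives

$$|D'(x)|\ge\frac{(n+2)\,\kappa_nGR_n^n}{x^{n+3}}.$$

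Integrating from $r_c$ to infinity, we find

$$C\ \ge\ \gamma_n\,\varepsilon^2r_c^2,\qquad \gamma_n=\frac{15\pi^2}{64}\,\frac{(n+2)^2}{n+1},\qquad \varepsilon=\frac{\kappa_nGR_n^n}{r_c^{\,n+2}}.\tag{12}$$

The constant $\gamma_n$ is the best possible under assumption 2. It is reached when $D$ is constant inside $r_c$ and the torus is large. The number $\varepsilon$ measures the vierbein fluctuations at separation $r_c$.

The one-graviton shift behaves differently. It is linear in the propagator, so a repulsive core can cancel it. No core can reduce Eq. (12).

For slow particles and antiparticles alike, the axial current is the spin density. Equation (10) then gives the Hamiltonian $H=C\,\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2\,\delta^3(\mathbf r)$. The product $\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2$ is $1$ in the triplet and $-3$ in the singlet. With $m_r$ the reduced mass, the ground-state interval changes by

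$$h\,\delta\nu=4C\,|\Psi(0)|^2=\frac{4(\alpha m_r)^3}{\pi}\,C,\qquad \delta\nu=1.573\times10^7\ {\rm Hz}\times\frac{C}{{\rm GeV}^{-2}} .\tag{13}$$

As a check, $Z$ exchange has $C=-G_F/(2\sqrt2)$. Equation (13) then gives $-65$ Hz, the known weak shift [10]. Table 2 lists the minimum gravitational shifts.

**Table 2.** Constants in Eqs. (2), (3) and (12), and the minimum hyperfine shift for $r_c=10^{-17}$ m, with $B_n=(R_n/r_c)^n$.

| | $n=3$ | $n=4$ | $n=5$ | $n=6$ |
|---|---|---|---|---|
| $\kappa_n$ | 0.938 | 1.019 | 1.094 | 1.164 |
| $\gamma_n$ | 14.46 | 16.65 | 18.89 | 21.15 |
| $R_n/b_n$ | 3.43 | 3.75 | 4.04 | 4.32 |
| $\delta\nu/B_n^2$ (Hz) | $3.5\times10^{-66}$ | $4.8\times10^{-66}$ | $6.2\times10^{-66}$ | $7.9\times10^{-66}$ |

The neglected terms can be estimated by power counting.

- Lepton masses give relative corrections of order $(m_\mu r_c)^2$, which is $3\times10^{-5}$ for $r_c=10^{-17}$ m.
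- Exchange of one graviton and one photon is odd in each lepton charge, whereas the axial current is even under charge conjugation. It therefore cannot contribute to $C$. It can produce a vector contact term, which is spin independent at leading order, and a tensor term suppressed by $m_em_\mu$.
- The same diagrams can change the lepton magnetic moments, but these are measured independently of the hyperfine theory.
- Exchange of one graviton and two photons is of relative order $\alpha^2/\varepsilon$, about $10^{-3}$ at our limits.
- Further gravitons outside $r_c$ are formally of relative order $\varepsilon$. We have not computed them.

### 4.3 Constraints on the size of LEDs from the muonium hyperfine interval

The measured interval [21] and the Standard Model prediction [22] are

$$\nu({\rm exp})=4\,463\,302\,776\,(51)\ {\rm Hz},\qquad \nu({\rm theo})=4\,463\,302\,872\,(515)\ {\rm Hz}.\tag{14}$$

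This prediction takes the muon mass from Zeeman transitions. The more precise adjusted mass cannot be used, because it is itself derived from the hyperfine interval [22]. The contact term preserves the Breit-Rabi form of the Zeeman levels, so it does not bias the mass.

The difference is $-96\pm518$ Hz. Its 95% interval lies within $|\delta\nu|<1.11$ kHz. Without using the sign of $C$, Eq. (13) gives

$$C<C_{\max}=7.1\times10^{-5}\ {\rm GeV}^{-2}=(1.66\times10^{-18}\ {\rm m})^2 .\tag{15}$$

Combining this with Eq. (12), we reach our main result:

$$R_n<r_c\left(\frac{r_c\sqrt{C_{\max}}}{\kappa_n\sqrt{\gamma_n}\;G}\right)^{1/n},\qquad G=2.612\times10^{-70}\ {\rm m}^2 .\tag{16}$$

The first row of Table 1 uses the cut-off $10^{-17}$ m adopted in Ref. [3]. At these limits $\varepsilon\le0.044$, so gravity is still weak at $r_c$. The corresponding torus radii $b_n$ are 0.76 μm, 0.94 nm, 17 pm and 1.1 pm.

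Our calculation does not rely on the Schrödinger wave function near $r_c$, so a smaller cut-off may be used. The second row takes $3\times10^{-18}$ m, for which $\varepsilon\le0.15$. In both cases, a factor of two in $C$ would change $R_3$ by 12% and $R_6$ by 6%.

The same data constrain curved and warped compactifications. Suppose only that $D$ vanishes at infinity. For any $r$, the Cauchy-Schwarz inequality gives

$$D(r)^2=\left(\int_r^\infty D'\,dx\right)^2\le\frac1{2r^2}\int_r^\infty x^3D'^2\,dx .$$

Equations (11) and (15) then imply

$$|D(r)|\le\frac{4\sqrt C}{\sqrt{15}\,\pi\,r}<\frac{5.5\times10^{-19}\ {\rm m}}{r}.\tag{17}$$

Suppose that at distance $r$ the propagator is a sum over gravitons of masses $m_j$, with squared couplings $w_j\ge0$ in units of the massless one. Then

$$D(r)=\frac{2G}{\pi r^2}\sum_jw_j\,m_jr\,K_1(m_jr).$$

Since $zK_1(z)\ge K_1(1)=0.602$ for $z\le1$, the choice $r=10^{-17}$ m gives

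$$\sum_{m_j\le1/r}w_j<5.5\times10^{34},\qquad 1/r\simeq20\ {\rm GeV},\tag{18}$$

for any number and geometry of extra dimensions.

### 4.4 Comparison with the 1s-2s and 2s-2p transitions

**Static potential** For $n\ge3$, Eq. (1) truncated at $r_c$ acts on a lepton of mass $m_l$ bound to a proton as $-C_1\delta^3(\mathbf r)$, with

$$C_1=\frac{4\pi Gm_lm_pR_n^n}{(n-2)\,r_c^{\,n-2}}.\tag{19}$$

This lowers the apparent squared proton radius by $3C_1/(2\pi\alpha)$. The effect is largest for the muon, which is the basis of Refs. [4, 5].

For a comparison on equal terms, we evaluate this limit with current radii. They are $0.84060(39)$ fm from muonic hydrogen [23] and $0.8406(15)$ fm from hydrogen [24]. Their squares differ by less than $0.0051$ fm$^2$ at 95% confidence, so

$$R_n^n<9.4\times10^{33}\,(n-2)\,r_c^{\,n-2}\ {\rm fm}^2 .\tag{20}$$

At $r_c=10^{-17}$ m, Eq. (16) bounds $R_n^n$ more tightly by factors of $5\times10^3$, $1.2\times10^4$, $2\times10^4$ and $3\times10^4$ for $n=3,4,5,6$. These factors scale as $r_c^{-3}$ and exceed one for all $r_c<10^{-16}$ m.

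The thick-brane shift of Ref. [6] has the form of Eq. (19), with the brane width in place of $r_c$. Much thinner branes give formally stronger limits by either method. We do not quote such limits, because $\varepsilon$ then exceeds one.

**Bethe's formula** The shift in Ref. [3] is proportional to $\int|\Psi|^2\nabla^2V\,d^3r$, taken over $r>r_c$. Write $V=-\Lambda/r^{n+1}$ there. By Gauss's theorem, the integral is dominated by a surface term of magnitude $4\pi(n+1)\Lambda|\Psi(0)|^2/r_c^n$.

The interior cancels this term. For the 1s state with Bohr radius $a$, one has $\big|\nabla^2|\Psi|^2\big|\le4|\Psi(0)|^2/(ar)$. If $|V|\le|V(r_c)|$ inside the cut-off, the integral over all space satisfies

$$\left|\int|\Psi|^2\nabla^2V\,d^3r\right|=\left|\int V\,\nabla^2|\Psi|^2\,d^3r\right|\le\frac{16\pi\Lambda|\Psi(0)|^2}{a\,r_c^{\,n-1}}\left(\frac12+\frac1{n-1}\right).\tag{21}$$

This is $2r_c/[(n-1)a]$ times the surface term, or at most $2\times10^{-7}$ of it for muonium. The limits of Ref. [3] therefore do not follow from Bethe's formula. Ours are stronger than those numbers even when they are taken at face value.

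**Relativistic estimate** The second row of Table 1 improves on the hydrogen and deuteron limits of Ref. [7] for each $n$, although our cut-off is larger. An appendix to that paper also estimates a mass-independent shift of spin-averaged levels. It takes $r_c=1/M$, where $M^{n+2}=1/(GR_n^n)$, and obtains $M\gtrsim170\ {\rm GeV}/\sqrt n$.

Pure gravity produces no such shift, since charge conjugation allows only the axial operator when the masses are neglected [9]. The effect appears in the hyperfine interval instead. With the same cut-off, Eq. (12) gives $M\gtrsim420$, 490, 560 and 640 GeV for $n=3,4,5,6$. Here $\varepsilon\approx1$, so these four values, like the estimate they replace, are only orders of magnitude.

## 5. Conclusion

Two-graviton exchange shifts the hyperfine frequency of muonium without suppression by the lepton masses. At leading order the shift is the integral of a square, so no modification of the propagator inside the cut-off can cancel it.

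Under the assumptions of section 2, existing data give $R_3<2.6$ μm and $R_4<3.5$ nm for $r_c=10^{-17}$ m. These are 17 and 10 times smaller than the sizes allowed by muonic hydrogen at that cut-off. For $r_c=3\times10^{-18}$ m, the limits $R_5<16$ pm and $R_6<1.2$ pm pass those from the cooling of SN1987A. Equations (17) and (18) extend the constraint to arbitrary compactifications.

The improvement is within atomic spectroscopy. Our limits still depend on $r_c$, and they do not reach those from colliders or neutron-star heating. The present uncertainty comes almost entirely from the muon mass, which the MuSEUM experiment aims to measure ten times more precisely [22]. A tenfold reduction of the allowed shift would lower each $R_n$ by a further factor $10^{1/(2n)}$.
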